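\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,dx}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cN}{\mathcal N}
\newcommand{\fq}{\mathfrak q}
\allowdisplaybreaks[2]
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
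\title{Normalized solutions of every mass beyond the Sobolev exponent\\
on rotationally symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for $(-\Delta)^mU=\lambda U+|U|^{p-2}U$
with prescribed $L^2$ norm and Sobolev supercritical power $p$. For $m=1$
we prove that on every smooth bounded domain of revolution in $\R^3$, and
on the ball of $\R^4$, every mass is attained by infinitely many classical
complex-valued vortex solutions, for every $p>2$. On the ball of $\R^N$,
$N\ge5$, this holds for $p<2d/(d-2)$ with $d=\lceil N/2\rceil$. Radial
solutions, by contrast, are known to have bounded mass at supercritical
powers. We also obtain real-valued solutions of every mass in an explicit
range of powers. On balls this range passes the Sobolev exponent for the
Laplacian when $N\ge4$ and for the clamped bilaplacian when $N\ge6$. The
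mass is reached by counting eigenvalues in a short spectral window, and
concentration near the axis is excluded by a local Pohozaev identity.
\end{abstract}
\noindent\textbf{Keywords.} Normalized solution; supercritical exponent;
biharmonic equation; vortex; Morse index.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020):}
Primary 35J91; Secondary 35J35, 35Q55, 35P20.

\section{Introduction}
Let $m\ge1$, $N\ge3$, $p>2$, $\rho>0$, and let $\Omega\subset\R^N$ be a
bounded domain of class $C^\infty$. This paper concerns the problem
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta)^mU=\lambda U+|U|^{p-2}U&\text{in }\Omega,\\
U=\partial_\nu U=\dots=\partial_\nu^{m-1}U=0&\text{on }\partial\Omega,\\
\displaystyle\int_\Omega|U|^2\dd=\rho^2,
\end{cases}
\end{equation}
with unknowns $U$ and $\lambda\in\R$. For $m=2$ the boundary conditions
are those of a clamped plate. For $m=1$ a solution gives a standing wave
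$e^{-i\lambda t}U$ of the focusing nonlinear Schr\"odinger equation, so
complex-valued $U$ are also of interest. When $N>2m$, we write
$2^*_m=2N/(N-2m)$ for the Sobolev exponent.

At $p=2^*_m$ the literature deals with small masses. For $m=1$, local
minimizers were found by Noris, Tavares and Verzini \cite{NTV}, and
mountain-pass solutions by Pierotti, Verzini and Yu \cite{PVY}, Song and
Zou \cite{SZ}, and Chang, Liu and Yan \cite{CLY}. The clamped biharmonic
case was taken up by Xie and Chen \cite{XC}, whose paper is our starting
point. They obtain a local minimizer for all small masses and a second
solution for a set of small masses of positive measure, under an extra
condition on $\Omega$ when $N\le7$. In these works the mass must be small
for the constrained energy to have a local well, and the Sobolev
inequality must be available to measure the loss of compactness. We ask
what remains when the mass is arbitrary and $p>2^*_m$.

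Large masses are delicate already for subcritical powers. Let $m=1$ and
$2+4/N\le p<2_1^*$. Pierotti and Verzini \cite{PV} showed that solutions
of bounded Morse index have bounded mass. By reflecting solutions on small
cells, they reached every mass on boxes, and on balls when
$p<2+4/(N-1)$. Galant and Weth \cite{GW} used long spectral gaps to reach
every mass on compact metric graphs and for the bilaplacian on the
two-dimensional torus. Soave \cite{So} proved that in a ball every mass is
attained by infinitely many radial solutions for all $p<2_1^*$, and by a
nonradial one if $N\ge4$. He asked whether every mass is attained at
critical and supercritical powers \cite[Remark 1.2]{So}. Wang and Yin
\cite{WY} then proved that for $p\ge2^*_1$ the masses of all radial
solutions are bounded, and they left the nonradial problem open.

The Pohozaev identity shows where to look. If $m=1$, $p>2_1^*$ and $\Omega$
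is star-shaped, then
\[
\Big(\frac{N-2}2-\frac Np\Big)\int_\Omega|U|^p\dd\le\lambda\rho^2,
\qquad\text{hence}\qquad \lambda\ge c\rho^{p-2}.
\]
Solutions of large mass must therefore have large positive frequency. We
construct such solutions with high angular momentum.

Fix an integer $1\le k\le N/2$, write
$x=(z_1,\dots,z_k,x')\in\C^k\times\R^{N-2k}$ with $z_i=r_ie^{i\theta_i}$,
and assume that
\begin{equation}\label{eq:S}\tag{S}
\Omega\text{ is invariant under the rotations of each of }z_1,\dots,z_k.
\end{equation}
For $N=3$ this means that $\Omega$ is a domain of revolution. The domain
may meet the axes $\{z_i=0\}$. Throughout,
\[
d=N-k\ge2,\qquad \frac{2d}{d-2}:=\infty\ \text{ if }d=2 .
\]

\begin{theorem}\label{thm:vortex}
Assume \eqref{eq:S}, $m=1$ and $2<p<2d/(d-2)$. For every $\rho>0$ and every
sufficiently large integer $\ell$, problem \eqref{eq:main} has a solution
$(U_\ell,\lambda_\ell)$ with $U_\ell\in C^2(\overline\Omega;\C)$,
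\[
U_\ell=e^{i\ell(\theta_1+\dots+\theta_k)}u_\ell(r_1,\dots,r_k,x'),
\qquad u_\ell\text{ real},\qquad c\ell^2\le\lambda_\ell\le C\ell^2 .
\]
The constants $c,C>0$ do not depend on $\ell$.
\end{theorem}

\begin{theorem}\label{thm:real}
Assume \eqref{eq:S}, $m\ge1$ and
\begin{equation}\label{eq:pmd}
2<p<p_{m,d}:=1+\frac{4m}d+\sqrt{1+\frac{16m^2}{d^2}} .
\end{equation}
For every $\rho>0$ and every sufficiently large integer $\ell$, problem
\eqref{eq:main} has a real-valued solution $(U_\ell,\lambda_\ell)$ with
$U_\ell\in C^{2m}(\overline\Omega)$ and
$c\ell^{2m}\le\lambda_\ell\le C\ell^{2m}$. It changes sign under the
rotation of any $z_i$ by the angle $\pi/\ell$. If $N>2m$, then
$p_{m,d}>2_m^*$ if and only if $kN>4m^2$.
\end{theorem}

\begin{corollary}\label{cor:ball}
For every $\rho>0$, problem \eqref{eq:main} has infinitely many classical
solutions, with frequencies tending to $+\infty$, in the following cases.
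\begin{enumerate}
\item $m=1$, $p>2$ is arbitrary, and $\Omega$ is a domain of revolution in
$\R^3$ or a ball in $\R^4$.
\item $m=1$, $\Omega$ is a ball in $\R^N$, $N\ge5$, and $2<p<2d/(d-2)$ with
$d=\lceil N/2\rceil$. This bound exceeds $2_1^*$.
\item $\Omega$ is a ball and $2<p<p_{m,\lceil N/2\rceil}$. Here the
solutions are real. The bound exceeds $2_m^*$ for $m=1$, $N\ge4$, and for
$m=2$, $N\ge6$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:scope}
Once complex-valued solutions are admitted, Corollary~\ref{cor:ball}(i)
answers Soave's question affirmatively for all powers in dimensions three
and four. Part (iii) shows, for every $N\ge4$ and a range of supercritical
powers, that the radial mass bound of \cite{WY} fails for real nonradial
solutions. To our knowledge, no supercritical power was previously known
for which all masses are attained in a ball.

The results do not cover domains without rotational symmetry, or powers
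above the stated bounds. In particular, we do not obtain real-valued
supercritical solutions when $(m,N)=(1,3)$ or $(2,5)$, and we do not claim
that the bounds are sharp.
\end{remark}

\begin{remark}\label{rem:mass}
Symmetry does not make the problem subcritical. If $\Omega$ contains a
point with $z_1=\dots=z_k=0$, dilations about that point preserve our
symmetry classes, and these classes do not embed into $L^p$ for
$p>2_m^*$. We therefore truncate the nonlinearity. To remove the truncation
afterwards, we need solutions of mass $\rho^2$ for which $\int|U|^p$ is
much smaller than $\lambda$.

We find them in a spectral window of width $t=\ell^\beta\ll\ell^{2m}$
that contains at least $ct\ell^{d-2m}$ eigenvalues. A minimax argument
gives a solution of mass at most $\rho^2$, with action $O(t)$ and with
Morse index corresponding to the top of the window. If the mass were less
than $\rho^2$, the frequency would lie below the window, and the linearized
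potential would have to push all these eigenvalues across it. A trace
estimate shows that the potential is too small for this.
\end{remark}

\begin{remark}\label{rem:axis}
For real solutions, a high peak is repeated $(2\ell)^k$ times, and this
costs more action than is available. For vortices we allow peaks, and we
truncate only near the axes, just inside the region where the centrifugal
potential exceeds $\lambda$. In that region the action bound forces the
peaks to form clusters of vanishing diameter, with exponentially small
values around them. The centrifugal term and the truncation both push such
a cluster away from the axes, and no other force can balance them. Hence
there are no clusters, and the truncation is inactive. This is the step
that allows every power when $d=2$.
\end{remark}

Several of our tools have precedents. Products of small angular sectors
appear in \cite{PV,So}, and the gain of compactness from large orbits in
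\cite{HV}. Penalization of the mass is due to Buffoni, Esteban and S\'er\'e
\cite{BES}; see \cite{AHJ} for bounded domains. Playing a lower bound for
the Morse index against an eigenvalue count is the method of Bahri and
Lions \cite{BL} and Tanaka \cite{T}. Modifying the nonlinearity on part of
the domain goes back to del Pino and Felmer \cite{dPF}, and the force
balance is of the kind that locates concentrating spheres in \cite{AMN}.
We also use the wave-equation approach to spectral clusters \cite{Sog} and
Agmon's exponential weights \cite{Ag}.

Section~\ref{sec:prelim} sets up the symmetry classes and the truncation.
The eigenvalue count is proved in Section~\ref{sec:spectral}. In
Section~\ref{sec:construction} we solve the truncated problem and study
vortices near the axes. Section~\ref{sec:results} completes the proofs.

\section{Preliminaries}\label{sec:prelim}
Put $\tau=p/(p-2)>1$. Constants $c,C>0$ are independent of $\ell$, and
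$o(\cdot)$ refers to $\ell\to\infty$. For $U\in H_0^m(\Omega)$ let
$\fq(U)$ be $\norm{\Delta^{m/2}U}_2^2$ if $m$ is even and
$\norm{\nabla\Delta^{(m-1)/2}U}_2^2$ if $m$ is odd.

\subsection{Symmetry classes}
Identify $\R^d$ with $\{x:\operatorname{Im}z_i=0\text{ for all }i\}$, with
coordinates $y=(r_1,\dots,r_k,x')$. By \eqref{eq:S}, $\Omega$ is invariant
under $z\mapsto\bar z$. The normal to $\partial\Omega$ at a point of $\R^d$
thus lies in $\R^d$, and $\partial\Omega\cap\R^d$ is a smooth compact
hypersurface of $\R^d$. Let $\omega$ and $\Sigma$ be the parts of
$\Omega\cap\R^d$ and $\partial\Omega\cap\R^d$ where all $r_i>0$, and set
\[
w=r_1^{-2}+\dots+r_k^{-2},\qquad \sigma=r_1\cdots r_k .
\]
We treat two cases in parallel. Each has a real Hilbert space
$H_\ell\subset H_0^m(\Omega)$, normed by $\fq^{1/2}$, and a fixed exponent
$\beta$.

\medskip\noindent\textbf{Case (V).} Here $m=1$ and $p<2d/(d-2)$, that is,
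$2\tau>d$. The space $H_\ell$ consists of the functions
$e^{i\ell(\theta_1+\dots+\theta_k)}u(y)\in H_0^1(\Omega;\C)$ with $u$ real.
We identify such a function with $u$, so that
\[
\fq(u)=(2\pi)^k\int_\omega\big(|\nabla u|^2+\ell^2wu^2\big)\sigma\,dy .
\]
Since $\int wu^2\sigma<\infty$, cutting off near the axes shows that
$C_c^\infty(\omega)$ is dense. We fix
\begin{equation}\label{eq:betaV}
1<\beta<\min\{2,\,1+2\tau-d\}.
\end{equation}

\noindent\textbf{Case (R).} Here $p<p_{m,d}$. This is equivalent to
$dp(p-2)<8m(p-1)$, and so to
\begin{equation}\label{eq:condR}
d<2m(\tau-1/\tau).
\end{equation}
The space $H_\ell$ consists of the real $u\in H_0^m(\Omega)$ with
$u\circ g_i=-u$ for all $i$, where $g_i$ rotates $z_i$ by $\pi/\ell$. By
\eqref{eq:condR} we can fix
\begin{equation}\label{eq:betaR}
\max\{2m/\tau,\,2m-d\}<\beta<\min\{2m,\,2m\tau-d\}.
\end{equation}

In both cases we put $t=\ell^\beta$. Then $t=o(\ell^{2m})$ and
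$t\ell^{d-2m}\to\infty$. We call a function \emph{invariant} if it is
invariant under all rotations of the $z_i$ in case (V), and under the $g_i$
in case (R). For bounded invariant $V\ge0$, let $\cN(s,V)$ be the largest
dimension of a subspace of $H_\ell$ on which
\[
\fq(\varphi)\le\int_\Omega(s+V)|\varphi|^2\dd .
\]
Thus $\cN(s):=\cN(s,0)$ counts the eigenvalues not exceeding $s$ of
$(-\Delta)^m$ in the class.

\subsection{The truncation and the spectral window}
In case (V) we first locate the truncation. The sets
$\overline\omega\cap\{w\le C\}$ are compact and avoid the axes. By Sard's
theorem there are $a>\inf_\omega w$ and $\delta_0>0$ such that
$[a,a+\delta_0]$ contains no critical value of $w|_\Sigma$. Also
$\nabla w\ne0$ everywhere. A partition of unity therefore gives a smooth
compactly supported vector field $X$ on $\R^d$ with
\begin{equation}\label{eq:X}
X\text{ tangent to }\Sigma,\qquad
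X\cdot\nabla w=-1\quad\text{on }\overline\omega\cap\{a\le w\le a+\delta_0\}.
\end{equation}
Let $0<\delta\le\delta_0/10$. Its value depends only on $\Omega$, $p$ and
$X$, and is fixed in the proof of Lemma~\ref{lem:force}. Choose a smooth
nonincreasing $Q_0$ equal to $1$ on $(-\infty,a+6\delta]$ and to $0$ on
$[a+7\delta,\infty)$. Set
\[
b=a+\delta,\quad T=1,\quad Q=Q_0(w)\quad\text{in case (V)};\qquad
T=\ell^{2m/(p-2)},\quad Q=0\quad\text{in case (R)}.
\]

Let $F_T$ be the even $C^2$ function with $F_T(0)=0$ and
$F_T''(s)=(p-1)\min\{|s|,T\}^{p-2}$. It equals $|s|^p/p$ for $|s|\le T$,
and $F_T(s)\le|s|^p/p$ for all $s$. Define
\[
F(x,s)=(1-Q(x))F_T(s)+Q(x)\frac{|s|^p}p,\qquad f=\partial_sF .
\]
For $s\ge0$ we have $F_T'\le sF_T''\le(p-1)F_T'$. Hence $sF_T'-2F_T$ and
$pF_T-sF_T'$ are nondecreasing there, and
\begin{gather}
0\le2F\le sf\le pF,\qquad
sf-2F\ge\frac{p-2}{2p}\big(\min\{|s|,T\}^p+Q|s|^p\big),\label{eq:F1}\\
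0\le f/s\le\partial_sf\le(p-1)\big(\min\{|s|,T\}^{p-2}+Q|s|^{p-2}\big).
\label{eq:F2}
\end{gather}
The support of $Q$ avoids the axes, and in case (V) the power $p$ is
subcritical in dimension $d$. So in both cases
$u\mapsto\int_\Omega F(x,u)\dd$ is $C^2$ on $H_\ell$, with compact
gradient.

Suppose that $u\in H_\ell$ satisfies
\begin{equation}\label{eq:trunc}
(-\Delta)^mu=\lambda u+f(x,u)
\end{equation}
when tested with $H_\ell$. Averaging test functions over the symmetries
shows that the corresponding equation holds weakly in all of $\Omega$. In
case (V), the profile solves
\begin{equation}\label{eq:reduced}
-\sigma^{-1}\dv(\sigma\nabla u)+(\ell^2w-\lambda)u=f(y,u)\quad\text{in }\omega,
\qquad u=0\quad\text{on }\Sigma,
\end{equation}
and $u\in C^2(\omega\cup\Sigma)$ by the usual subcritical bootstrap. In
particular $\partial_sf(\cdot,u)$ is bounded.

\begin{lemma}\label{lem:window}
In case \textup{(V)} let $a,b$ be as above. In case \textup{(R)} there are
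constants $0<a<b$ for which the following holds as well. For every large
$\ell$ there is $\nu=\nu_\ell\in[a\ell^{2m},b\ell^{2m}]$ with
\begin{equation}\label{eq:window}
\cN(\nu+t)-\cN(\nu)\ge ct\ell^{d-2m}.
\end{equation}
\end{lemma}
\begin{proof}
By the pigeonhole principle it suffices to prove
$\cN(b\ell^{2m})-\cN(a\ell^{2m})\ge c\ell^d$.

In case (V), multiplication by $\sigma^{1/2}$ transforms the operator into
$-\Delta_y+(\ell^2-\frac14)w$ on $\omega$ with Dirichlet conditions.
Dirichlet--Neumann bracketing by cubes \cite[Section XIII.15]{RS}, with $w$
replaced by $\min\{w,2b\}$ in the upper bound, gives
\[
\ell^{-d}\cN(s\ell^2)\longrightarrow c_d\int_\omega(s-w)_+^{d/2}\,dy
\qquad(s\le b),
\]
where $c_d>0$. The limit is strictly increasing for $s>\inf_\omega w$.

In case (R), the Fourier modes of $u$ in $\theta_1$ are odd multiples of
$\ell$, so $\norm{\nabla u}_2^2\ge c\ell^2\norm u_2^2$. By Plancherel's
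theorem and Jensen's inequality, $\fq(u)\ge c^m\ell^{2m}\norm u_2^2$. Thus
$\cN(a\ell^{2m})=0$ for small $a$. Next fix a bump function $\psi$ on
$\R^d$. There are $c\ell^d$ functions
$\psi(\ell(y-y_0))\prod_i\cos(\ell\theta_i)$ with disjoint supports and with
$y_0$ in a fixed compact subset of $\omega$. On their span
$\fq\le b\ell^{2m}\norm\cdot_2^2$ for a suitable constant $b$.
\end{proof}

\subsection{Two abstract tools}
The first is the Morse index estimate for the symmetric mountain pass
\cite[Theorem B]{T}; compare \cite{BL}.

\begin{proposition}[Tanaka]\label{prop:tanaka}
Let $H$ be a Hilbert space and let $E_1\subset E_2\subset\cdots$ be
subspaces with $\dim E_j=j$ and dense union. Let $I\in C^2(H)$ be even,
with $I(0)=0$ and $\nabla I=\mathrm{id}+\text{compact}$, and let
$I\to-\infty$ at infinity on every finite-dimensional subspace. Assume that
a sequence $(u_i)$ with $\sup I(u_i)<\infty$ is precompact in each of the
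following situations: $I'(u_i)\to0$; $u_i\in E_j$ and
$(I|_{E_j})'(u_i)\to0$ for a fixed $j$; $u_i\in E_i$ and
$\norm{(I|_{E_i})'(u_i)}\to0$. Then for every $j$ there is a critical point
$u$ such that $I(u)\le\max_{E_j}I$ and $I''(u)\le0$ on a subspace of
dimension $j$.
\end{proposition}

The second is a Birman--Schwinger bound. We apply it to the operator in
our symmetry class, either on $\Omega$ or on a ball.

\begin{lemma}\label{lem:trace}
Let $(\Lambda_j,\varphi_j)_{j\in J}$ be $L^2$-orthonormal eigenpairs in the
class with $\inf_J\Lambda_j>s$, and let $V\ge0$ be bounded and invariant.
Let $Y$ be a subspace of the form domain, contained in the closed span of
these $\varphi_j$, on which $\fq(\varphi)\le\int(s+V)|\varphi|^2$. Then
\[
\dim Y\le\int V^\tau\sum_{j\in J}(\Lambda_j-s)^{-\tau}|\varphi_j|^2\dd .
\]
\end{lemma}
\begin{proof}
Put $R=\sum_{J}(\Lambda_j-s)^{-1}\langle\cdot,\varphi_j\rangle\varphi_j$.
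Write $\varphi\in Y$ as $R^{1/2}g$ with $g$ in the same closed span. Then
$\norm g_2^2\le\langle R^{1/2}VR^{1/2}g,g\rangle$, so the compact operator
$R^{1/2}VR^{1/2}$ has at least $\dim Y$ eigenvalues that are $\ge1$. For
nonnegative operators and $\tau\ge1$, the Araki--Lieb--Thirring inequality
\cite{Ar} states that
$\tr(R^{1/2}VR^{1/2})^\tau\le\tr(R^{\tau/2}V^\tau R^{\tau/2})$. The last
trace is the asserted integral.
\end{proof}

\section{Spectral estimates}\label{sec:spectral}
The aim of this section is to show that a function of action $O(t)$ moves
only a negligible fraction of the eigenvalues in the window.

\begin{proposition}\label{prop:index}
Fix $K>0$. Let $u\in H_\ell$ be bounded on $\supp Q$ and satisfy
\begin{equation}\label{eq:action}
\int_\Omega\big(\min\{|u|,T\}^p+Q|u|^p\big)\dd\le Kt .
\end{equation}
Put $V=\partial_sf(\cdot,u)$. Then, uniformly in $u$,
\[
\cN(\nu-t/2,V)\le\cN(\nu)+o(t\ell^{d-2m}).
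\]
\end{proposition}

\subsection{The real class}
We use the $L^r$ and Schauder estimates for the polyharmonic Dirichlet
problem on smooth domains \cite[Chapter 2]{GGS}.

\begin{lemma}\label{lem:peaks}
Fix $L,\eta>0$. In case \textup{(R)}, let $0\ne u\in H_\ell$ be bounded and
satisfy $\norm{(-\Delta)^mu}_\infty\le L\ell^{2m}\norm u_\infty$. Then
\[
\big|\{|u|\ge\tfrac12\norm u_\infty\}\big|\ge c\ell^{-d-\eta}.
\]
\end{lemma}
\begin{proof}
For $N<r<\infty$ we have $\norm u_{W^{2m,r}}\le C\ell^{2m}\norm u_\infty$.
The Gagliardo--Nirenberg inequality gives
\[
\norm{\nabla u}_\infty\le C\norm u_{W^{2m,r}}^\vartheta
\norm u_\infty^{1-\vartheta},\qquad \vartheta=\frac1{2m-N/r}.
\]
For large $r$ this yields
$\norm{\nabla u}_\infty\le C\ell^{1+\eta/N}\norm u_\infty$. The extension of
$u$ by zero has the same Lipschitz constant. If $x_0$ is a maximum point of
$|u|$, then $u$ has constant sign and $|u|\ge\frac12\norm u_\infty$ on
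$B_h(x_0)$, where $h=c\ell^{-1-\eta/N}$.

On $g_iB_h(x_0)$ the sign is opposite, so $|g_ix_0-x_0|\ge2h$ for all $i$.
The $g_i$ generate a group of order $(2\ell)^k$. Every element $g\ne1$ of
this group satisfies $|gx_0-x_0|\ge|g_ix_0-x_0|$ for some $i$. The
$(2\ell)^k$ images of $B_h(x_0)$ are thus disjoint, and their total measure
is at least $c\ell^{k-N-\eta}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:index} in case \textup{(R)}]
Let $L=b+2p$, and let $E$ be the span of the eigenfunctions $\varphi_j$
with $\Lambda_j\le L\ell^{2m}$. Choose $\varphi_*$ maximizing
$\norm\varphi_\infty$ on the $L^2$ unit sphere of $E$. The function
$(-\Delta)^m\varphi_*$ lies in $E$ and has $L^2$ norm at most $L\ell^{2m}$.
By maximality, $\varphi_*$ satisfies the hypothesis of
Lemma~\ref{lem:peaks}. Hence, for any fixed $\eta>0$,
\begin{equation}\label{eq:bernstein}
\sum_{\Lambda_j\le L\ell^{2m}}\varphi_j(x)^2\le\norm{\varphi_*}_\infty^2
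\le C\ell^{d+\eta}\qquad(x\in\Omega).
\end{equation}

Put $s=\nu-t/2$, and let $Y$ be a subspace realizing $\cN(s,V)$. Let $Y_0$
consist of the elements of $Y$ orthogonal to all $\varphi_j$ with
$\Lambda_j\le\nu$. Its codimension in $Y$ is at most $\cN(\nu)$. Split
$\varphi\in Y_0$ as $\varphi'+\varphi''$ with $\varphi'\in E$ and
$\varphi''\perp E$. Since $V\le(p-1)\ell^{2m}$ and
$\varphi^2\le2\varphi'^2+2\varphi''^2$,
\[
\fq(\varphi')+\ell^{2m}\norm{\varphi''}_2^2\le\int_\Omega(s+2V)\varphi'^2\dd .
\]
So $\varphi\mapsto\varphi'$ is injective on $Y_0$, and
Lemma~\ref{lem:trace} applies to its image with the potential $2V$. By
\eqref{eq:F2} and \eqref{eq:action}, $\int V^\tau\le Ct$. Together with
\eqref{eq:bernstein} this gives
\[
\dim Y_0\le Ct^{1-\tau}\ell^{d+\eta}.
\]
This is $o(t\ell^{d-2m})$ if $\eta<\beta\tau-2m$, and such a choice is
possible by \eqref{eq:betaR}.
\end{proof}

\subsection{The vortex class}
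In case (V) the width $t$ may be only slightly larger than $\ell$, and
\eqref{eq:bernstein} is too crude. We compare $\Omega$ with a ball
$B\supset\Omega$ centered at the origin, with $\dist(\Omega,\partial B)\ge2$.
Let $(\Lambda_j',\varphi_j)$ be the Dirichlet eigenpairs of $B$ in the
vortex class, and let $\cN'(s,V)$ and $\cN'(s)$ be the corresponding
counting functions.

\begin{lemma}\label{lem:ball}
Fix $c_0,C_0,r_0>0$.
\begin{enumerate}
\item If $c_0\ell^2\le s\le C_0\ell^2$, then
$\cN'(s+\ell)-\cN'(s-1)\le C\ell^{d-1}$.
\item If $\mu\ge c_0\ell$ and $x\in\Omega$ has all $r_i\ge r_0$, then
\[
\sum_{\mu\le\sqrt{\Lambda_j'}\le\mu+1}|\varphi_j(x)|^2\le C\mu^{d-1}\log\mu .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Separate variables. A spherical harmonic of degree $n$ in the class
contributes eigenvalues whose square roots are, up to a fixed factor, the
positive zeros of $J_{n+N/2-1}$. These zeros exceed $n$ and are at least
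$\pi$ apart. So only degrees $n\le C\ell$ occur, and each harmonic
contributes $O(1)$ eigenvalues to $(s-1,s+\ell]$. On the unit sphere, the
harmonics in question have the form
$z_1^\ell\cdots z_k^\ell P(r_2^2,\dots,r_k^2,x')$, where $P$ is a polynomial
of degree at most $C\ell$ in $d-1$ variables. They span a space of
dimension $O(\ell^{d-1})$.

(ii) Take a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[0,1]$ and
$\supp\hat\chi\subset[-1,1]$. Put $h(s)=\chi(s-\mu)+\chi(-s-\mu)$. The
operator $h(\sqrt{-\Delta_B})$ is a superposition of wave propagators for
times at most $1$. By finite speed of propagation, its kernel at
$(x,\tilde x)$ with $x\in\Omega$ equals the kernel of $h(\sqrt{-\Delta})$ on
$\R^N$. Write $\xi=(\xi_1,\dots,\xi_k,\xi')\in\C^k\times\R^{N-2k}$.
Projecting onto the class by averaging over rotations, we get
\begin{equation}\label{eq:kernel}
\sum_jh\Big(\sqrt{\Lambda_j'}\Big)|\varphi_j(x)|^2
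=\frac1{(2\pi)^N}\int_{\R^N}h(|\xi|)\prod_{i=1}^kJ_\ell(r_i|\xi_i|)^2\,d\xi .
\end{equation}
Krasikov \cite{K} proved that
$|s^2-\ell^2+\frac14|^{1/4}|J_\ell(s)|\le\sqrt{2/\pi}$ for $s\ge0$ and
$\ell>\frac12$. Set
\[
b_i^2=\frac{\ell^2-1/4}{r_i^2}\le C\ell^2,\qquad
\zeta_i=\big||\xi_i|^2-b_i^2\big|^{1/2}.
\]
On each of the ranges $|\xi_i|<b_i$ and $|\xi_i|>b_i$ we then have
$J_\ell(r_i|\xi_i|)^2|\xi_i|\,d|\xi_i|\le C\,|d\zeta_i|$, and
$|\xi|^2=\sum_i(b_i^2\pm\zeta_i^2)+|\xi'|^2$.

Consider the shell $n\le|\xi|\le n+1$, and let $D=C(n+\ell)$. The integral
of $\prod_iJ_\ell^2$ over this shell is bounded by a constant times the sum
of the volumes of $2^k$ sets of points $(\zeta,\xi')\in[-D,D]^d$. Each set
is defined by requiring a diagonal quadratic form with coefficients $\pm1$
to lie in an interval of length $D$. Freeze all but two variables. If their
signs agree, the area of the slice is $O(D)$. If they differ, the form is a
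product of two linear coordinates, and the area is at most
$C\int_0^{2D}\min\{D,D/s\}\,ds\le CD\log D$. The shell integral is
therefore at most $C(n+\ell)^{d-1}\log(n+\ell)$. Since $h\ge0$ decays
rapidly away from $\pm\mu$, summing over $n$ in \eqref{eq:kernel} proves
(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:index} in case \textup{(V)}]
Let $V_1=(p-1)Q|u|^{p-2}$, extended by zero to $B$, and let $s=\nu-t/2+p$.
By \eqref{eq:F2},
\[
\cN(\nu-t/2,V)\le\cN(s,V_1),\qquad \int V_1^\tau\dd\le Ct .
\]
Let $\mathcal W$ be the space of functions of the class in $H_0^1(B)$ that
vanish in $\Omega$. Let $n_0$ be the largest dimension of a subspace of
$\mathcal W$ on which $\fq\le s\norm\cdot_2^2$. The spaces $H_\ell$ and
$\mathcal W$ are orthogonal for all the quadratic forms involved.

\emph{Step 1: an upper bound.} By this orthogonality and
Lemma~\ref{lem:trace},
\[
\cN(s,V_1)+n_0\le\cN'(s,V_1)\le\cN'(s+\ell)
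+\int V_1^\tau\sum_{\Lambda_j'>s+\ell}(\Lambda_j'-s)^{-\tau}|\varphi_j|^2\dd .
\]
If $\sqrt{\Lambda'_j}-\sqrt{s+\ell}\in[n,n+1]$ with $n\ge0$, then
$\Lambda'_j-s\ge c(n+1)(n+\ell)$. On $\supp V_1$ all $r_i$ are bounded
below. By Lemma~\ref{lem:ball}(ii), the sum there is at most
\[
C\sum_{n\ge0}(n+1)^{-\tau}(n+\ell)^{d-1-\tau}\log(n+\ell)
\le C\ell^{d-1-\tau}\log\ell=o(\ell^{d-2}).
\]
Here we used $\tau>1$ and $2\tau>d$. Thus
\begin{equation}\label{eq:upper}
\cN(s,V_1)+n_0\le\cN'(s+\ell)+o(t\ell^{d-2}).
\end{equation}

\emph{Step 2: cutting along $\partial\Omega$.} Fix $\eta>0$ with
$(d-1)\eta<\beta-1$. Put $h=\ell^{-1-\eta}$ and
$\Gamma=\{\dist(\cdot,\partial\Omega)<2h\}$. Every orbit of rotations in
$\partial\Omega$ meets the hypersurface $\partial\Omega\cap\R^d$. Hence
there are $O(h^{1-d})$ points $x_\alpha\in\partial\Omega$ such that every
point of $\Gamma$ is within $3h$ of the orbit of some $x_\alpha$.

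Let $E$ be the span of the $\varphi_j$ with $\Lambda'_j\le s-1$. Elliptic
regularity and the Sobolev embedding give
$\norm{D^i\varphi}_\infty\le C_i\ell^{i+N}\norm\varphi_2$ for
$\varphi\in E$ and every $i$. Fix an integer $J$ with $\eta(J-1)\ge N+5$.
Let $E_0\subset E$ consist of the functions whose derivatives of order less
than $J$ vanish at every $x_\alpha$, and hence on every orbit of an
$x_\alpha$. Its codimension is $O(h^{1-d})=o(t\ell^{d-2})$. By Taylor's
formula, $\varphi\in E_0$ satisfies
\[
h^{-1}|\varphi|+|\nabla\varphi|\le Ch^{J-1}\ell^{J+N}\norm\varphi_2
\le C\ell^{-4}\norm\varphi_2\qquad\text{on }\Gamma .
\]

Let $\chi$ be a function of $\dist(\cdot,\partial\Omega)$ with values in
$[0,1]$ and $|\nabla\chi|\le1/h$, equal to $0$ at distance $\le h$ and to
$1$ outside $\Gamma$. For $\varphi\in E_0$ we have
$\chi\varphi\in H_\ell\oplus\mathcal W$ and
$\norm{\varphi-\chi\varphi}_{H^1}\le C\ell^{-4}\norm\varphi_2$. Since
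$s\le C\ell^2$, it follows that
\[
\fq(\chi\varphi)-s\norm{\chi\varphi}_2^2\le(-1+o(1))\norm\varphi_2^2 .
\]
So $\fq-s\norm\cdot_2^2$ is negative definite on a subspace of
$H_\ell\oplus\mathcal W$ of dimension $\dim E_0$. This gives
\begin{equation}\label{eq:lower}
\cN'(s-1)\le\cN(s)+n_0+o(t\ell^{d-2}).
\end{equation}

Combine \eqref{eq:upper}, \eqref{eq:lower} and Lemma~\ref{lem:ball}(i). The
term $n_0$ cancels, and $\ell^{d-1}=o(t\ell^{d-2})$. We obtain
$\cN(s,V_1)\le\cN(s)+o(t\ell^{d-2})$, and $s\le\nu$ for large $\ell$.
\end{proof}

\section{Construction and localization of solutions}\label{sec:construction}
\subsection{Solutions of the truncated problem}
\begin{proposition}\label{prop:exist}
Let $\rho>0$ and $K=8p\rho^2/(p-2)$. In both cases, for every large $\ell$,
equation \eqref{eq:trunc} has a solution $u\in H_\ell$ with
\[
\norm u_2=\rho,\qquad \nu-t\le\lambda\le\nu+3t,
\]
which satisfies \eqref{eq:action}.
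\end{proposition}
\begin{proof}
By \eqref{eq:window} and Proposition~\ref{prop:index}, for all large $\ell$
every $u$ admissible in that proposition, with this $K$, satisfies
\begin{equation}\label{eq:gap}
\cN\big(\nu-t/2,\partial_sf(\cdot,u)\big)<j-1,\qquad\text{where }j=\cN(\nu+t).
\end{equation}
Fix such an $\ell$ and put $\mu=\nu-t$. For integers $n>p$ define on
$H_\ell$
\[
P_n(u)=\Big(\frac{\norm u_2}{\rho}\Big)^{2n},\qquad
I_n(u)=\frac12\fq(u)-\frac\mu2\norm u_2^2-\int_\Omega F(x,u)\dd-\frac12P_n(u).
\]

We apply Proposition~\ref{prop:tanaka}, with $E_i$ spanned by the first $i$
eigenfunctions. Since $F_T(s)\le C_\ell s^2$,
\[
I_n(u)-\frac1pI_n'(u)u\ge\Big(\frac12-\frac1p\Big)\fq(u)-C_\ell\norm u_2^2
+\Big(\frac np-\frac12\Big)P_n(u).
\]
Hence the three kinds of Palais--Smale sequences are bounded. They are
precompact because $\nabla I_n-\mathrm{id}$ is compact. The other
hypotheses are clear. On $E_j$ we have
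$I_n(u)\le t\norm u_2^2-\frac12P_n(u)$. For large $n$ this is negative when
$\norm u_2^2\ge2\rho^2$, so $\max_{E_j}I_n\le2t\rho^2$.

We obtain a critical point $u_n$ with $I_n(u_n)\le2t\rho^2$ and with
$I_n''(u_n)\le0$ on a subspace of dimension $j$. It solves \eqref{eq:trunc}
with the frequency
\[
\lambda_n=\mu+n\rho^{-2n}\norm{u_n}_2^{2n-2}.
\]
Computing $2I_n(u_n)-I_n'(u_n)u_n$ gives
\begin{equation}\label{eq:level}
\int_\Omega\big(u_nf(x,u_n)-2F(x,u_n)\big)\dd+(n-1)P_n(u_n)\le4t\rho^2 .
\end{equation}
By \eqref{eq:F1}, $u_n$ satisfies \eqref{eq:action}. Also
$\limsup_n\norm{u_n}_2\le\rho$.

For $\varphi$ orthogonal to $u_n$ in $L^2$,
\[
I_n''(u_n)[\varphi,\varphi]=\fq(\varphi)
-\int_\Omega\big(\lambda_n+\partial_sf(x,u_n)\big)\varphi^2\dd .
\]
Thus $\cN(\lambda_n,\partial_sf(\cdot,u_n))\ge j-1$, and \eqref{eq:gap}
forces $\lambda_n>\nu-t/2$. This means
$n\rho^{-2n}\norm{u_n}_2^{2n-2}>t/2$, so
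$\liminf_n\norm{u_n}_2\ge\rho$. Therefore $\norm{u_n}_2\to\rho$, and
\eqref{eq:level} gives
\[
\limsup_n(\lambda_n-\mu)=\limsup_n\frac{nP_n(u_n)}{\norm{u_n}_2^2}\le4t .
\]
Testing the equation with $u_n$ and using \eqref{eq:action} shows that
$(u_n)$ is bounded in $H_\ell$. By compactness, a subsequence of
$(u_n,\lambda_n)$ converges in $H_\ell\times\R$. Its limit has the stated
properties.
\end{proof}

\subsection{Decay away from the peaks}\label{sec:decay}
For the rest of this section we are in case (V), and $(u,\lambda)$ is given
by Proposition~\ref{prop:exist}. We regard $u$ as a function on $\R^d$,
extended by zero outside $\omega$, and put $V=f(y,u)/u$, with $V=0$ where
$u=0$. Consider the band
\[
\mathcal Z=\{y:\ r_i>0\text{ for all }i,\quad a+3\delta<w(y)<a+10\delta\}.
\]
Near $\mathcal Z\cap\omega$ the weight $\sigma$ is comparable to $1$ and
$w$ is Lipschitz. Since $a-o(1)\le\lambda/\ell^2\le a+\delta+o(1)$, for
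large $\ell$ we have
\begin{equation}\label{eq:barrier}
\delta\ell^2\le\ell^2w-\lambda\le11\delta\ell^2\qquad\text{on }\mathcal Z .
\end{equation}

By \eqref{eq:betaV} we can fix $0<\eta<\frac12$ with
$\beta+2\eta<1+2\tau-d$. Put $h=\ell^{-1+\eta}$. Divide $\R^d$ into closed
cubes of side $1/\ell$, and call a cube $\mathsf C$ \emph{bad} if it meets
$\mathcal Z$ and
\begin{equation}\label{eq:bad}
\int_{\mathsf C}Q|u|^p\,dy\ge\ell^{2\tau-d-\eta}.
\end{equation}
Let $\mathcal B$ be the union of the bad cubes. By \eqref{eq:action} there
are at most $C\ell^{\beta+\eta+d-2\tau}$ of them. Consequently every
connected component $\mathcal C$ of $\{\dist(\cdot,\mathcal B)<4h\}$
satisfies
\begin{equation}\label{eq:diam}
\operatorname{diam}\mathcal C\le C\ell^{\beta+2\eta+d-2\tau-1}\longrightarrow0 .
\end{equation}
Define $G=\mathcal Z\setminus\mathcal B$ and
$G_h=\{y:\dist(y,\R^d\setminus G)>h\}$.

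\begin{lemma}\label{lem:decay}
With $\gamma=\sqrt\delta/2$,
\[
\int_{G_h}\big(|\nabla u|^2+\ell^2u^2+Vu^2\big)\,dy\le C\ell^2e^{-2\gamma\ell^\eta}.
\]
\end{lemma}
\begin{proof}
A cube $\mathsf C$ that meets $G$ is not bad. By H\"older's inequality and
the rescaled Sobolev inequality in dimension $d$,
\[
\int_{\mathsf C}Q|u|^{p-2}\varphi^2
\le\Big(\int_{\mathsf C}Q|u|^p\Big)^{1/\tau}\norm\varphi_{L^p(\mathsf C)}^2
\le C\ell^{(2\tau-d-\eta)/\tau}\,\ell^{d/\tau-2}
\int_{\mathsf C}\big(|\nabla\varphi|^2+\ell^2\varphi^2\big).
\]
The factor in front of the last integral is $C\ell^{-\eta/\tau}$. Summing
over the cubes and using \eqref{eq:F2}, we obtain
\begin{equation}\label{eq:form}
\int V\varphi^2\sigma\le o(1)\int\big(|\nabla\varphi|^2+\ell^2\varphi^2\big)\sigma
\end{equation}
for all $\varphi\in H^1(\R^d)$ vanishing outside $G\cap\omega$.

Let $\psi=\exp\big(\gamma\ell\min\{\dist(y,\R^d\setminus G),h\}\big)-1$.
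Then $\psi=0$ outside $G$, and
$|\nabla\psi|^2\le\frac12\delta\ell^2(\psi^2+1)$. Testing
\eqref{eq:reduced} with $\psi^2u$ gives
\[
\int\big(|\nabla(\psi u)|^2+(\ell^2w-\lambda)\psi^2u^2\big)\sigma
=\int\big(V\psi^2+|\nabla\psi|^2\big)u^2\sigma .
\]
By \eqref{eq:barrier} and \eqref{eq:form},
\[
\int\big(|\nabla(\psi u)|^2+\ell^2\psi^2u^2+V\psi^2u^2\big)\sigma\le C\ell^2\rho^2 .
\]
On $G_h$ the weight $\psi$ equals the constant $e^{\gamma\ell^\eta}-1$.
\end{proof}

\subsection{Exclusion of peaks near the axes}
\begin{lemma}\label{lem:force}
If $\delta$ is small enough, depending only on $\Omega$, $p$ and $X$, then
for large $\ell$ no bad cube meets $\{w\ge a+4\delta\}$.
\end{lemma}
\begin{proof}
Suppose that, for arbitrarily large $\ell$, a bad cube $\mathsf C_0$ meets
this set. By \eqref{eq:bad} it also meets $\omega\cap\{w\le a+7\delta\}$.
Let $\mathcal C$ be the component of $\{\dist(\cdot,\mathcal B)<4h\}$ that
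contains it. By \eqref{eq:diam}, $a+\frac72\delta\le w\le a+\frac{15}2\delta$
on $\mathcal C$ for large $\ell$. Define
\[
\zeta=\min\big\{1,\big(3-\dist(\cdot,\mathcal B)/h\big)_+\big\}
\quad\text{on }\mathcal C,\qquad \zeta=0\quad\text{elsewhere}.
\]
This function is Lipschitz, equals $1$ on $\mathsf C_0$, and satisfies
$|\nabla\zeta|\le\ell$ and $\supp\nabla\zeta\subset G_h$. Below, $e_\ell$
denotes any quantity that is $O(e^{-\gamma\ell^\eta})$. Since
$0\le F\le\frac12Vu^2$, Lemma~\ref{lem:decay} shows that all terms
containing $\nabla\zeta$ in the following identities are of this size.

\emph{Step 1: a vector field.} If $\mathcal C$ does not meet $\Sigma$,
choose $y_0\in\mathcal C$ and put $Y=y-y_0$. Otherwise choose
$y_0\in\mathcal C\cap\Sigma$ and put $Y=(D\Psi)^{-1}(\Psi-\Psi(y_0))$. Here
$\Psi$ is a chart flattening $\Sigma$, taken from a fixed finite atlas of a
neighborhood of $\Sigma\cap\{w\le a+\delta_0\}$. In either case, on
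$\mathcal C$ the field $Y$ is tangent to $\Sigma$, and $Y=o(1)$,
$DY=\mathrm{Id}+o(1)$.

Let $\Xi=X+MY$, where $M\ge1$ is a constant to be chosen. By \eqref{eq:X},
for large $\ell$ we have on $\mathcal C\cap\omega$
\begin{equation}\label{eq:Xi}
\Xi\cdot\nabla w\le-\tfrac12,\qquad
\norm{D\Xi-M\,\mathrm{Id}}+\big|\sigma^{-1}\dv(\sigma\Xi)-Md\big|\le C_1 .
\end{equation}
The constant $C_1$ depends only on $X$ and $\Omega$. The threshold for
$\ell$ depends on $M$ and $\delta$, but $C_1$ does not.

\emph{Step 2: the Pohozaev identity.} Put
$\mathcal E=\frac12|\nabla u|^2+\frac12(\ell^2w-\lambda)u^2-F(y,u)$.
Multiply \eqref{eq:reduced} by $\sigma\zeta\,\Xi\cdot\nabla u$ and integrate
by parts. There are no boundary terms, because $\Xi$ is tangent to $\Sigma$
and $u=0$ there. We obtain
\begin{equation}\label{eq:poho}
\int_\omega\zeta\Big[\nabla u\cdot D\Xi\,\nabla u
-\mathcal E\,\frac{\dv(\sigma\Xi)}\sigma
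-\frac{\ell^2}2(\Xi\cdot\nabla w)u^2
+\Xi\cdot(\nabla_yF)(y,u)\Big]\sigma\,dy=e_\ell .
\end{equation}
The last term in the bracket is nonnegative, since
\[
\Xi\cdot\nabla_yF=Q_0'(w)\,(\Xi\cdot\nabla w)\Big(\frac{|u|^p}p-F_T(u)\Big)
\]
and $Q_0'\le0$. Introduce the nonnegative quantities
\[
\mathsf K=\int\zeta|\nabla u|^2\sigma,\qquad
\mathsf W=\int\zeta(\ell^2w-\lambda)u^2\sigma,\qquad
\mathsf P=\int\zeta F(y,u)\sigma .
\]
By \eqref{eq:barrier} and \eqref{eq:Xi}, the third term in \eqref{eq:poho}
contributes at least $\mathsf W/(44\delta)$. Therefore
\begin{equation}\label{eq:balance}
M\Big(d\,\mathsf P-\frac{d-2}2\mathsf K-\frac d2\mathsf W\Big)
+\frac{\mathsf W}{44\delta}\le C_1(\mathsf K+\mathsf W+\mathsf P)+e_\ell .
\end{equation}

\emph{Step 3: the contradiction.} Testing \eqref{eq:reduced} with $\zeta u$
and using \eqref{eq:F1} gives $\mathsf K+\mathsf W\le p\mathsf P+e_\ell$.
Put $\kappa=d-\frac12(d-2)p$, which is positive because $p<2d/(d-2)$. Then
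\eqref{eq:balance} yields
\[
\big(M\kappa-C_1(p+1)\big)\mathsf P
+\Big(\frac1{44\delta}-\frac{Md}2\Big)\mathsf W\le e_\ell .
\]
Fix $M\ge1$ with $M\kappa\ge C_1(p+1)+1$, and then fix
$\delta=\min\{\delta_0/10,\,1/(22Md)\}$. It follows that
$\mathsf P\le e_\ell$. On the other hand $F\ge Q|u|^p/p$, so
\eqref{eq:bad} gives $\mathsf P\ge c\ell^{2\tau-d-\eta}$. These two bounds
are incompatible for large $\ell$.
\end{proof}

\begin{lemma}\label{lem:small}
For large $\ell$, $|u|\le1$ on $\omega\cap\{w\ge a+5\delta\}$.
\end{lemma}
\begin{proof}
Let $y\in\omega$ with $a+5\delta\le w(y)\le a+9\delta$. By
Lemma~\ref{lem:force}, the ball $D=B_{1/\ell}(y)\subset\R^d$ lies in $G_h$
for large $\ell$, and it meets no bad cube. Hence
$\ell^{d-2\tau}\int_DV^\tau\le C$. By \eqref{eq:barrier} and Kato's
inequality, $|u|$, extended by zero, satisfies
$-\dv(\sigma\nabla|u|)\le\sigma V|u|$ weakly in $D$. Since $\tau>d/2$, the
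local boundedness theorem for subsolutions with a potential in $L^\tau$
\cite[Theorem 4.1]{HL} applies after rescaling $D$ to the unit ball. With
Lemma~\ref{lem:decay} it gives
\[
|u(y)|\le C\ell^{d/2}\norm u_{L^2(D)}\longrightarrow0,
\]
uniformly in $y$. Thus $|u|\le1$ where $a+5\delta\le w\le a+9\delta$.

Let $v=(u-1)_+$ on $\{w>a+8\delta\}$ and $v=0$ elsewhere. By what we have
just proved, $v\in H_\ell$. On its support $Q=0$, so
$V\le p-1<\ell^2w-\lambda$. Testing the equation with $v$ gives
\[
\int_\omega\big(|\nabla v|^2+(\ell^2w-\lambda-V)uv\big)\sigma\,dy=0 ,
\]
and hence $v=0$. The same argument applies to $-u$.
\end{proof}

\section{Proofs of the main results}\label{sec:results}
\begin{proof}[Proof of Theorem~\ref{thm:vortex}]
Work in case (V), with $\delta$ as in Lemma~\ref{lem:force}. For large
$\ell$, let $(u,\lambda)$ be given by Proposition~\ref{prop:exist}. Where
$w\le a+6\delta$ we have $Q=1$. Where $w>a+6\delta$ we have $|u|\le1=T$ by
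Lemma~\ref{lem:small}. So $f(y,u)=|u|^{p-2}u$ everywhere, and
$U_\ell=e^{i\ell(\theta_1+\dots+\theta_k)}u$ is a weak solution of
\eqref{eq:main} with $\norm{U_\ell}_2=\rho$.

The profile $u$ is continuous on the compact set
$\overline\omega\cap\{w\le a+6\delta\}$ and bounded by $1$ elsewhere. Thus
$U_\ell$ is bounded, and the $L^r$ and Schauder estimates give
$U_\ell\in C^2(\overline\Omega;\C)$. Finally, $\lambda=\nu+O(t)$ with
$a\ell^2\le\nu\le b\ell^2$ and $t=o(\ell^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Work in case (R), and let $(u,\lambda)$ be given by
Proposition~\ref{prop:exist}. By \eqref{eq:F2},
$|\lambda u+f(x,u)|\le C\ell^{2m}|u|$. A linear bootstrap shows that $u$ is
bounded, so Lemma~\ref{lem:peaks} applies to it. Choose
$0<\eta<2m\tau-d-\beta$. If $\norm u_\infty\ge T$, then \eqref{eq:action}
and $T^p=\ell^{2m\tau}$ give
\[
K\ell^\beta\ge\int_\Omega\min\{|u|,T\}^p\dd\ge c\ell^{2m\tau-d-\eta},
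\]
which is false for large $\ell$. Hence $\norm u_\infty<T$, and $U_\ell=u$
solves \eqref{eq:main}. Schauder theory gives
$u\in C^{2m}(\overline\Omega)$. The bounds on $\lambda$ follow as before.

For $N>2m$, the power $p=2_m^*$ corresponds to $\tau=N/(2m)$. Condition
\eqref{eq:condR} then reads $N-k<N-4m^2/N$, that is, $kN>4m^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
A domain of revolution in $\R^3$ satisfies \eqref{eq:S} with $k=1$ and
$d=2$. A ball in $\R^N$ satisfies it with $k=\lfloor N/2\rfloor$ and
$d=\lceil N/2\rceil$, which gives $d=2$ for $N=4$. So (i) and (ii) follow
from Theorem~\ref{thm:vortex}, because $2d/(d-2)>2N/(N-2)$ when $d<N$.

Part (iii) follows from Theorem~\ref{thm:real}, because
$N\lfloor N/2\rfloor>4$ for $N\ge4$ and $N\lfloor N/2\rfloor>16$ for
$N\ge6$. In all cases $\lambda_\ell\to+\infty$, so infinitely many of the
solutions are distinct, even up to rotations and constant phases.
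\end{proof}

\end{document}
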